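# Double-folded ring polymers in dense solution: Compactness at every persistence length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the size exponent of ring polymers within the lattice animal picture, without a Flory argument or a mean-field approximation. The rings are double folded around mutually avoiding trees of exactly $N$ sites on the cubic lattice, in the presence of solvent. Bending, branching and contact energies take arbitrary finite values. For every fugacity above the critical one, we prove that a contour segment of $n$ steps has mean size $n^{1/3}N^{o(1)}$, for all $n$ up to the full ring length. Hence $\nu=1/3$ throughout the dense phase, independently of the persistence length. Regimes with $\nu=2/5$ or $\nu=1/4$ can occur only in windows of relative width $N^{o(1)}$. The main step shows that imposing equal masses on a dense gas of trees costs a free energy of only $N^{o(1)}$ per tree.

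## I. INTRODUCTION

Rings that can neither knot nor link shrink when they are crowded together. Cates and Deutsch (CD) estimated the exponent in $R\propto N^\nu$ to be $2/5$ [1]. Müller, Wittmer and Cates [2] simulated rings of up to 1024 monomers and saw the effective exponent fall from $0.41$ to $0.33$ with increasing stiffness. They interpreted this as the onset of compact *lattice animal* (LA) behaviour. Their data could not decide whether all stiffnesses share the same asymptotics. Later simulations support $\nu=1/3$ [3,4].

In the LA picture a ring retraces its steps around a randomly branching tree [5]. Melts of such trees reproduce the statistics of simulated ring melts closely [4], and they remain a standard coarse-grained description [6,7]. Even within this picture, however, compactness rests on Flory theory [6,8] and on numerics. Rosa and Everaers report $\nu=0.32\pm0.02$ at one density and an effective value $0.29\pm0.01$ at a higher one [9]. Packing gives $\nu\ge1/3$ at once. The difficulty is the opposite inequality, since nothing obvious prevents the trees from being extended and interpenetrating.

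Here we prove that inequality for exactly monodisperse trees with solvent and with arbitrary stiffness. We know of no earlier derivation for such systems. We take double folding as the definition of the model and do not derive it from the topological constraints.

Our route is a comparison with a polydisperse reference ensemble, in which tree branches can be represented by loop-erased random walks [10]. Several ingredients adapt earlier ideas. Voids are excluded by an insertion argument like that for supercritical self-avoiding walks [11]. Local connectivity follows from the sprinkling argument of Benjamini and Tassion [12]. Bounding disjoint crossings through Wilson's algorithm goes back to Aizenman, Burchard, Newman and Wilson [13]. Splitting spanning trees into equal parts was studied by Cannon, Pegden and Tucker-Foltz [14], for a fixed number of parts of a planar grid.

Section II defines the model and states the result. Section III treats the reference ensemble. Section IV imposes equal masses and obtains the ring size. Section V discusses consequences and limitations.

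## II. MODEL AND PARAMETERS

Let $\Lambda\subset\mathbb Z^3$ be a cube of side $L$ and volume $V=L^3$, with free boundaries. Distances are measured in the maximum norm, and the *span* of a set is its diameter.

A forest $F$ consists of a set $\Omega$ of occupied sites and an acyclic set of nearest-neighbour bonds between them. At $x\in\Omega$, let $O_x$ be the set of directions leading to occupied neighbours, and let $S_x\subset O_x$ be the set of bond directions. The weight of $F$ is

$$\mathcal W(F)=\prod_{x\in\Omega} z\,W(S_x,O_x),\tag{1}$$

where $z$ is the fugacity and $W$ is any strictly positive function. The *melt* is the grand-canonical ensemble of forests in which every tree has exactly $N$ sites. Its partition function is $\Xi_N$ and its law is $P_N$.

A cyclic order of the bonds at each site defines a ring of $2(N-1)$ steps that runs twice along every bond of a tree. The rings bound disjoint thin ribbons, so they are unknotted and unconcatenated. The bending energy of Ref. [2], with stiffness $\sigma$, corresponds to

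$$W(S,O)=\sum_{\text{cyclic orders }(e_1,\dots,e_f)\text{ of }S}\exp\Big(-\sigma\sum_{k=1}^f e_k\cdot e_{k+1}\Big),\qquad e_{f+1}=e_1 .$$

Branching potentials and contact energies are further factors in $W$.

Let $t_n$ be the total weight at $z=1$ of isolated $n$-site trees, counted modulo translations. The critical fugacity $z_c\in(0,\infty)$ is defined by $1/z_c=\limsup t_n^{1/n}$. Without contact energies the density is at most $Nz^Nt_N$, which vanishes as $N\to\infty$ if $z<z_c$. We consider the dense phase $z>z_c$.

For a given configuration, with any choice of cyclic orders, let $R(n)$ be the span of an $n$-step contour segment, averaged over all rings and all starting points.

**Theorem.** *Fix $W$, $z>z_c$ and $\eta>0$. There are $\phi_0>0$ and $N_0$ such that the following holds for all $N\ge N_0$ and every power of two $L\ge N^2$. With $P_N$-probability at least $1-e^{-V/N}$, the volume fraction is at least $\phi_0$ and*

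$$\tfrac13\,n^{1/3}\le R(n)\le N^{\eta}\,n^{1/3}\qquad\text{for all }1\le n\le 2(N-1).\tag{2}$$

The radius of gyration of a ring lies between a constant times $N^{1/3}$ and $\sqrt3$ times its span. Its mean is therefore $N^{1/3+o(1)}$.

We may assume $\eta<1/10$. Throughout, $N$ is large, and $c,C$ denote positive constants depending only on $z$ and $W$. We fix two powers of two, $\ell$ and $b$, and a small weight $\zeta$:

$$N^{\eta/40}\le\ell<2N^{\eta/40},\qquad (\ln N)^{3/4}\le b<2(\ln N)^{3/4},\qquad \zeta=e^{-\ln^2N}.$$

Constants, powers of $\ln N$ and $C^b$ are all smaller than any fixed positive power of $\ell$. Changing the occupancy or the bonds of $m$ sites changes (1) by a factor of at most $C^m$.

For $u$ a power of two, a *$u$-cube* is a cube of the dyadic subdivision of $\Lambda$ with side $u$. For such a cube $Q$, we write $Q^{(k)}$ for the concentric cube of side $(2k+1)u$, intersected with $\Lambda$.

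An *$r$-arm* is a path in the forest that stays within distance $r$ of its starting site and ends at distance exactly $r$. Paths are called disjoint if they share no site. We shall use the following standard fact twice.

*Piercing.* If a family of paths in a forest has at most $k$ disjoint members, then some set of at most $k$ sites meets all its members.

To see this, root the trees and choose a member whose top site (the one closest to the root) is deepest. Every member that meets it contains that site. Select the site, discard the members containing it, and repeat. The chosen members are disjoint.

## III. POLYDISPERSE TREES AS A REFERENCE

In the reference ensemble the trees have arbitrary masses, and each has one site marked as its root. A rooted forest has weight $\zeta^{\#\text{trees}}\,\mathcal W(F)$. The partition function is $\Xi$ and the law is $P$.

### A. Voids are rare

**Lemma 1.** *For large $u$, the total weight $Z_u$ of single trees inside a cube of side $u$ is at least $e^{cu^3}$.*

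*Proof.* Since $z>z_c$, there are arbitrarily large $n$ with $z^nt_n\ge e^{cn}$. Sort the $n$-site trees by the vector $v$ from their lexicographically first site to their last, and keep the heaviest of the at most $(2n+1)^3$ classes.

Form a row by placing members of this class with first sites at $0,\ v+3\hat x,\ 2(v+3\hat x),\dots$. Join each last site to the next first site through two extra sites. The members do not touch, and each joint costs a constant factor. For a fixed large $n$, each member therefore multiplies the total weight by at least 2.

Rows displaced by multiples of $3n$ along $\hat y$ and $\hat z$ do not touch either. The cube holds $cu^2$ rows of $cu$ members each. A comb of $O(u^2)$ sites behind their starting plane joins them into one tree. Hence $Z_u\ge2^{cu^3}C^{-u^2}$. ∎

A rooted tree can be inserted into the interior of any empty $b$-cube without affecting the other weights. Since $b^3\gg\ln(1/\zeta)$, we obtain

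$$P(k\text{ given }b\text{-cubes are empty})\le(\zeta Z_{b-2})^{-k}\le e^{-ckb^3}.\tag{3}$$

### B. The occupied sites are locally connected

We regard $\Omega$ as a graph in which all occupied neighbours are adjacent, whether or not they are bonded. An $\ell$-cube $Q$ is *sound* if it meets $\Omega$ and any two sites of $\Omega\cap Q^{(1)}$ are connected in $\Omega\cap Q^{(2)}$. We call $\Omega$ sound if all $\ell$-cubes are.

If $\Omega$ is sound, every lattice path can be *followed*: any occupied sites in the $\ell$-cubes of its two ends are joined by a path in $\Omega$ that stays within distance $3\ell$ of it.

**Lemma 2.** *Let $Q_1,\dots,Q_k$ be $\ell$-cubes with disjoint $Q_i^{(2)}$. The $P$-probability that they are all unsound, while every tree has span at least $6\ell$, is at most $e^{-k\ln^2N}$.*

*Proof.* We construct a random move that preserves $P$ and creates many bridges.

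*The move.* For each pair of sites at distance at most $2b$, fix a shortest lattice path between them, called a rod. Propose each rod independently with probability $b^{-7}$. Accept it if no other proposed rod comes within distance 3. A rod has at most $Cb^6$ competitors, so it is accepted with probability at least $b^{-7}/2$.

Draw $F_0$ from $P$. Repeatedly delete leaves that lie on accepted rods and are not roots, and call the result $F^-$. Draw $F_1$ from $P$ conditioned on having the same $F^-$. Then $F_1$ has law $P$.

The conditional law regrows dangling branches independently on each accepted rod. On one rod there are at most $C^b$ possibilities, with weight ratios at most $C^b$. If the rod meets $F_0$, it meets or neighbours $F^-$, so one possibility occupies all its sites. Call an accepted rod *full* if this happens.

Given $F_0$, a rod meeting $F_0$ is thus full with probability at least $C^{-b}\ge\ell^{-1/6}$. The outcomes for sets of rods more than $20b$ apart are independent.

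*Merging.* Fix $Q=Q_i$ and put $D=Q^{(2)}$. If all trees of $F_1$ have span at least $6\ell$, those of $F_0$ have span at least $5\ell$. Condition on such an $F_0$, and suppose that it has no empty $b$-cube in $D$. Every component of $F_0$ restricted to $D$, which we call a strand, then reaches the boundary between $D$ and the rest of $\Lambda$.

Take concentric boxes $D=D_0\supset D_1\supset\dots\supset D_m$ with $m=\lceil\ln N\rceil$. Choose them as unions of $b$-cubes, with each layer $D_j\setminus D_{j+1}$ of thickness between $\ell/(4m)$ and $\ell/(2m)$. In each layer select at least $\sqrt\ell$ concentric shells, one $b$-cube thick, at distance at least $100b$ from each other and from the ends of the layer.

Reveal the layers from the outside in. Merge two strands into one class whenever a full rod in a selected shell joins them. Let $n_j$ be the number of classes meeting $D_j$ just before the layer $D_j\setminus D_{j+1}$ is revealed.

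Suppose that at least two of these classes reach $D_{j+1}$, and let $A$ be one that does. Both $A$ and another class cross every selected shell of the layer. A shell is a face-connected set of nonempty $b$-cubes. It therefore contains a rod from $A$ to a different class. So $A$ fails to merge with probability at most

$$(1-\ell^{-1/6})^{\sqrt\ell}\le e^{-\ell^{1/3}}.$$

If no such failure occurs, then $n_{j+1}\le\max(1,n_j/2)$. Since $n_0\le125\ell^3<2^m$, we get $n_m\le1$, except with probability at most $e^{-\ell^{1/4}}$.

*Soundness.* Consider a path of $F_0$ each of whose ends lies in $F^-$ or on a full rod. Its deleted sites form initial and final stretches lying on those rods, so the whole path is occupied in $F_1$. If $n_m\le1$, all sites of $F^-$ in $D_m$ are therefore connected in $\Omega(F_1)\cap D$.

Every occupied site of $F_1$ in $Q^{(1)}$ is joined to $F^-$ by a path of at most $7b$ steps, which ends in $D_m$. Also $F^-$ meets $Q$, because the central $b$-cubes of $Q$ meet $F_0$. Hence $Q$ is sound for $F_1$.

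Given $F_0$, the exceptional events for different $Q_i$ are independent. Summing over which of the boxes $Q_i^{(2)}$ contain a void, and using (3), bounds the probability in the lemma by

$$\big(125\,\ell^3e^{-cb^3}+e^{-\ell^{1/4}}\big)^k\le e^{-k\ln^2N}.\qquad∎$$

### C. Stiffness as a random conductance

**Lemma 3.** *There is $\kappa=\kappa(W)$ such that, given $\Omega$, the law $P$ is a mixture of laws proportional to $\zeta^{\#\mathrm{trees}}\prod_{e\in F}c_e$, with all $c_e\in[\kappa^{-2},\kappa^2]$.*

*Proof.* Fix $O$. The matrix $\kappa^{-|S\triangle A|}$, indexed by subsets $S,A$ of $O$, tends to the identity as $\kappa\to\infty$. Since $W>0$, for large $\kappa$ we can write

$$W(S,O)=\sum_{A\subset O}m_A\,\kappa^{-|S\triangle A|}\qquad\text{with all }m_A>0 .$$

Now $\kappa^{-|S\triangle A|}=\kappa^{-|A|}\prod_{e\in S}\kappa^{\pm1}$, with the plus sign for $e\in A$. Treat $A$ as an auxiliary variable at each site and condition on these variables. Each bond then receives one factor $\kappa^{\pm1}$ from each end. ∎

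Each law in the mixture is that of a weighted spanning tree of the graph $\Omega$ with one extra vertex $\dagger$, joined to every site by an edge of conductance $\zeta$. The roots are the sites attached to $\dagger$.

We use three classical results for finite networks [15].

* *Matrix-tree theorem.* The weight of the spanning forests rooted at a set $Y$ is the determinant of the Laplacian with the rows and columns of $Y$ removed.
* *Wilson's algorithm* [10]. In such a forest, the branches from successive starting sites are the loop-erasures of network random walks, each stopped on hitting $Y$ or an earlier branch.
* *Carne–Varopoulos bound.* A reversible walk with stationary weights $\pi$ satisfies $p_t(x,y)\le2(\pi_y/\pi_x)^{1/2}e^{-d(x,y)^2/2t}$, where $d$ is the graph distance.

### D. There are few disjoint arms

Let $A_r(D)$ be the largest number of disjoint $r$-arms that start in $D$.

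**Lemma 4.** *Let $\Omega$ be sound, let $r\le N^{1/3}$ be a power of two, and let $D$ be a dyadic cube of side at least $r$. Then*

$$P\big(A_r(D)\ge k\mid\Omega\big)\le e^{-k}\qquad\text{for all }k\ge\ell^{20}|D|/r^3 .$$

*Proof.* If $r<\ell^9$, then $A_r(D)\le27|D|/r<k$ and there is nothing to prove. Otherwise put $s=r/\ell^8\ge\ell$, and fix the conductances of Lemma 3. Given a union $\Gamma$ of $r$-arms, call an $s$-cube *marked* if it meets $\Gamma$. We show that a walk is unlikely to visit many marked cubes without hitting $\Gamma$.

*(i) A Poincaré inequality.* Let $f$ be a function on $\Omega$ that vanishes on $\Gamma$, and let $B$ be a marked cube. Let $E$ be the sum of $(f(x)-f(y))^2$ over adjacent pairs in $\Omega\cap B^{(3)}$. We claim that

$$\sum_{x\in\Omega\cap B^{(1)}}f(x)^2\le Cs^2\ell^4(\ln N)^2E.\tag{4}$$

For each $\ell$-cube $Q\subset B^{(1)}$, let $g(Q)$ be the value of $f$ at a chosen occupied site of $Q$. This defines a function on a coarse lattice box with sides of order $t=s/\ell$. Let $E'$ be its Dirichlet energy. Soundness provides connecting paths of at most $125\ell^3$ steps, so the Cauchy–Schwarz inequality gives

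$$E'\le C\ell^3E,\qquad\sum_{Q\cap\Gamma\ne\emptyset}g(Q)^2\le C\ell^3E,\qquad\sum f^2\le C\ell^3\sum g^2+C\ell^6E .$$

An arm meeting $B$ travels a distance of at least $s/2$ from a site of $B$. It therefore meets cubes $Q_j$ at coarse distance $j$ from a cube $Q_0\subset B$, for every $0\le j\le t/2$.

Pass from $g(Q_j)$ to the mean $\bar g$ over $B^{(1)}$ through the means over the dyadic boxes containing $Q_j$. There are at most $C\ln N$ steps. By the usual Poincaré inequality, the squared change at a box of coarse side $u$ is at most $C/u$ times the energy in that box. Such a box contains at most $u$ of the $Q_j$. Averaged over $j$, the squared change at each step is thus at most $CE'/t$.

The average of $g(Q_j)^2$ is at most $C\ell^3E/t$. Hence $\bar g^2\le C(\ln N)^2\ell^3E/t$. Inserting this into $\sum g^2\le Ct^3\bar g^2+Ct^2E'$ proves (4).

*(ii) One walk.* Run the conductance walk on $\Omega$ from a site $x$, ignoring $\dagger$, until it hits $\Gamma$. Consider only the marked cubes $B$ that come within distance $r$ of $x$. Let $J$ be the number of these that the walk visits. Let $U$ be the union of the corresponding sets $\Omega\cap B^{(1)}$, so that $|U|\le CN$.

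Observe the walk only at its visits to $U$, and kill it on $\Gamma$. This chain is reversible. Its Dirichlet form at $f$ is the least energy of an extension of $f$ that vanishes on $\Gamma$. Summing (4) over $B$ and applying the Perron–Frobenius theorem, its transition matrix has norm at most $1-1/(\ell^5s^2)$. The probability of at least $T$ visits to $U$ is therefore at most $CN^{1/2}e^{-T/(\ell^5s^2)}$.

Start a *trial* whenever the walk is in one of the cubes $B$ and no trial is running. End the trial when the walk has moved a distance $s$. A trial stays in $U$ and meets at most 27 $s$-cubes. By the Carne–Varopoulos bound, its conditional probability of lasting fewer than $s^2/\ell$ steps is at most $Cs^4e^{-\ell/2}\le e^{-\ell/3}$.

If $J\ge m$, at least $j=\lceil m/27\rceil-1$ trials are completed. Either half of the first $j$ trials are that short, or the walk visits $U$ at least $js^2/(2\ell)$ times. Thus

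$$\Pr(J\ge m)\le2^je^{-j\ell/6}+CN^{1/2}e^{-j/(2\ell^6)},$$

and so

$$\big\langle e^{J/\ell^7}\big\rangle\le N^2.\tag{5}$$

Stopping the walk earlier, at $\dagger$ or at any other set, only reduces $J$.

*(iii) Many arms.* Suppose there are $k$ disjoint arms, running from $x_i\in D$ to $y_i$. Since $k\ge|D|/N$, the endpoints can be chosen in at most $\binom{|D|}{k}(27N)^k\le N^{Ck}$ ways.

In the spanning tree rooted at $\dagger$, delete the edge from the top site of each arm to its parent. The result is a forest rooted at $\{\dagger,y_1,\dots,y_k\}$ in which the branch from $x_i$ is the $i$th arm. Given this forest and the endpoints, the deleted edges can be restored in at most $(CN)^k$ ways, each of weight at most $\kappa^{2k}$.

Let $\Delta$ be the conductance Laplacian of $\Omega$. By the matrix-tree theorem and Jacobi's identity, adding the roots $y_i$ multiplies the partition function by a $k\times k$ principal minor of $(\Delta+\zeta)^{-1}$. This minor is at most $\zeta^{-k}$.

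Now generate the branches from $x_1,\dots,x_k$ by Wilson's algorithm. Let $J_i$ be the variable of (ii) for the $i$th walk, with $\Gamma$ the union of the earlier branches. Each arm meets at least $r/s=\ell^8$ of the $s$-cubes. Each cube can be met for the first time only once, and at most $27|D|/s^3\le k\ell^8/2$ cubes are available. If the branches are disjoint arms, then $\sum_iJ_i\ge k\ell^8/2$.

By (5) and successive conditioning, this has probability at most $N^{2k}e^{-k\ell/2}$. Collecting all factors,

$$P\big(A_r(D)\ge k\mid\Omega\big)\le\big(N^C\zeta^{-1}e^{-\ell/2}\big)^k\le e^{-k}.\qquad∎$$

## IV. CONFORMATIONAL PROPERTIES OF MONODISPERSE RINGS

### A. The free energy cost of equal masses

Packing the trees into separate cubes would cost a surface free energy of order $N^{2/3}$ per tree, far too much for a comparison with Section III. The true cost is much smaller.

**Proposition 5.** $\ \Xi_N\ge\Xi\,\exp(-\ell^{30}V/N)$.

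*Proof.* Divide $\Lambda$ into blocks whose side $L_0$ is the least power of two with $L_0\ge N^2$. Cutting the bonds between blocks and rooting the detached parts gives $\Xi\le(C/\zeta)^{CV/L_0}\prod\Xi(\text{block})$. Juxtaposing configurations gives $\Xi_N\ge C^{-V/L_0}\prod\Xi_N(\text{block})$. It thus suffices to prove the bound for one block, with $\ell^{29}$ in place of $\ell^{30}$. From now on $L=L_0$, so $V\le8N^6$.

*(i) A typical reference configuration.* By (3), an empty $b$-cube exists with probability $o(1)$. If there is none and there are several trees, then two of them can be joined through at most $6b$ vacant sites, and one root can be removed. This gains a factor $\zeta^{-1}C^{-b}$, and the operation is at most $V^3$-to-one. So this case also has probability $o(1)$.

Lemmas 2 and 4 and a union bound now show that, with probability at least $1/2$:

* $F$ is a single tree;
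* $\Omega$ is sound;
* $A_r(D)<\ell^{20}$ for every power of two $r\le N^{1/3}$ and every $r$-cube $D$.

We turn each such $F$ into a monodisperse forest by changing few sites.

*(ii) Cutting the tree into pieces.* Let $a$ be the power of two with $N^{1/3}/(2\ell^2)<a\le N^{1/3}/\ell^2$. Call the $a$-cubes *cells*, and stack them in columns along $\hat z$. In each cell fix a site $o$ nearest to the centre.

For $x$ in the cell put $h(x)=|x-o|/100\le a/200$. Let $r(x)$ be the largest power of two not exceeding $\max(1,h(x))$. As $x$ ranges over a cell, at most $C\ln N$ different cubes occur as the $r(x)$-cube containing $x$.

For each of these cubes, pierce the arms of the corresponding size that start in it, using fewer than $\ell^{20}$ sites. Cut all bonds at these sites. This removes at most $\ell^{21}$ bonds per cell, and at most $8\ell^{27}V/N$ in all.

Call the resulting subtrees *pieces*. No piece contains an $r(x)$-arm starting at $x$. Therefore

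$$\text{the piece containing }x\text{ lies within distance }h(x)\text{ of }x.\tag{6}$$

*(iii) Assembling a ladder.* For the $i$th cell of a column we construct a hub $H_i$ and two rail sections $X_i^-$ and $X_i^+$. All are connected unions of pieces, and over all columns they partition $\Omega$. The hub $H_i$ is adjacent to both $X_i^\pm$, and $X_i^\pm$ is adjacent to $X_{i+1}^\pm$.

Give the cells radii $\rho=128\ell,\ 256\ell,\dots,\ a/128$, repeated periodically up the column. The occupied sites within distance $\rho$ of $o$ can be joined by paths in $\Omega$ that stay within distance $\rho+3\ell$ of $o$. Let $H^0$ be the union of the pieces meeting these paths. By (6) it lies within distance $1.1\rho$ of $o$.

The hub $H_i$ consists of $H^0$ and all components of $\Omega\setminus H^0$ that do not reach distance $2\rho$ from $o$. It is a connected union of pieces, and soundness gives

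$$(\rho/\ell)^3\le|H_i|\le125\rho^3.\tag{7}$$

Next, follow the straight segment from $q_i^\pm=o\pm(a/4)\hat x$ to $o$. Let $X_i^\pm$ consist of the pieces met before the path first enters $H_i$. The sites visited up to then are farther than $\rho\ge128\ell$ from $o$, and within $3\ell$ of the segment. By (6), the pieces of $X_i^+$ and $X_i^-$ lie on opposite sides of the plane through $o$ normal to $\hat x$. The two sets are therefore disjoint.

Working from the top of the column downwards, follow the vertical segment from $q_i^\pm$ to $q_{i+1}^\pm$, starting in $X_i^\pm$ and ending in $X_{i+1}^\pm$. Add to $X_i^\pm$ the pieces met before the path first enters $X_{i+1}^\pm$. They lie within $a/100$ of the segment, so they belong to none of the other sets. All required adjacencies now hold.

It remains to distribute the unused pieces among the rails. Any occupied site of cell $i$ outside $H_i$ is joined to $X_i^-$ by a path in $\Omega$ that avoids all hubs and stays within $3\ell$ of the cell. Indeed, by the definition of $H_i$ it can first reach distance at least $2\rho$ from $o$. From there one follows a lattice path in the cell that keeps this distance.

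For each unused piece meeting the cell in turn, run along such a path until it hits a piece already assigned. Give the pieces met on the way to the rail section that owns that piece. Treat the cells in eight rounds, according to the parities of their coordinates. Cells in the same round do not interfere, so a rail section spreads by at most $Ca$ per round. Hence

$$|X_i^\pm|\le Ca^3.\tag{8}$$

*(iv) Dividing the ladder.* Put $p=\ell^5$. We move up a column and form one connected set at a time. Suppose that the current set $T$ has been started, and that the cells above number $v$ are untouched. Initially $T$ is empty and $v=0$. For $u>v$ let

$$T(u)=T\cup\bigcup_{v<i\le u}\big(X_i^-\cup H_i\cup X_i^+\big)\cup\bigcup_{u<i\le u+p}X_i^- .$$

By (7) and (8), $|T(v+1)|\le Cpa^3<N/2$, and $|T(u)|$ increases with $u$ in steps of at most $Ca^3$. Choose the last $u$ with $|T(u)|\le N$. The deficit $N-|T(u)|$ is then at most $Ca^3$.

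The hubs $H_{u+1},\dots,H_{u+p}$ are all adjacent to $T(u)$. They include at least $\ell^4$ hubs of each radius $\rho$, with total mass at least $\ell\rho^3$. Go through the radii in decreasing order, adding hubs until the next one would take the mass above $N$.

By (7), the deficit on reaching radius $\rho$ is at most $C\rho^3$, so the supply never runs out. At the smallest radius add one more hub. The result is a connected set with mass between $N$ and $N+C\ell^3$.

The unused hubs of these $p$ cells, together with $X_{u+1}^+,\dots,X_{u+p}^+$, are connected and start the next set. Continue with $v=u+p$. When the column runs out, delete the remainder, which has fewer than $2N$ sites.

In each completed set, join the pieces into a tree by adding bonds. Then remove leaves until exactly $N$ sites remain.

*(v) Counting.* The number of added bonds is at most the number of pieces. Pruning removes at most $C\ell^3V/N$ sites. The remainders contain at most $2N(L/a)^2\le V/N$ sites. In total at most $m=\ell^{28}V/N$ sites have been changed.

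The weight has thus changed by a factor of at most $C^m$, and dropping the root factor $\zeta$ only increases it. Each monodisperse forest arises from at most $(CV)^{m+1}$ rooted trees. Therefore

$$\Xi_N\ge\tfrac12(CV)^{-m-1}\,\Xi\ge e^{-\ell^{29}V/N}\,\Xi.\qquad∎$$

### B. Density and arms in the melt

We return to a general box. Lemma 1 gives $\Xi\ge\zeta Z_L\ge e^{cV}$, so Proposition 5 gives $\Xi_N\ge e^{cV/2}$. For small enough $\phi_0$, the forests with fewer than $\phi_0V$ sites have total weight at most $\sum_{k<\phi_0V}\binom Vk C^k\le e^{cV/4}$. Thus

$$P_N\big(|\Omega|<\phi_0V\big)\le e^{-cV/4}.\tag{9}$$

A monodisperse forest has at most $V/N$ trees, and rooting each costs at most a factor $1/\zeta$. For any set $\mathcal E$ of monodisperse forests, Proposition 5 therefore gives

$$P_N(\mathcal E)\le e^{\ell^{31}V/N}\,P(\mathcal E).\tag{10}$$

We first show that few cubes are unsound. Trees of $N$ sites have span at least $N^{1/3}-1\ge6\ell$, so Lemma 2 applies. Suppose that more than $k_0=\ell^{32}V/N$ cubes are unsound. Sorting the cubes by their coordinates modulo 5, we find $k=\lceil k_0/125\rceil$ unsound cubes with disjoint $Q^{(2)}$. They can be chosen in at most $(eV/k)^k\le N^k$ ways. By Lemma 2 and (10),

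$$P_N(\text{more than }k_0\text{ unsound cubes})\le e^{\ell^{31}V/N}\big(Ne^{-\ln^2N}\big)^k\le e^{-2V/N}.\tag{11}$$

A configuration with at most $k_0$ unsound cubes can be repaired. For every unsound $Q$, fill all vacancies of $Q^{(1)}$ with one-site trees. The formerly unsound cubes are now sound.

A formerly sound cube $Q$ stays sound. To check this, let $Q'\subset Q^{(1)}$ be a cube that has been filled. If $Q'$ contained an old site, its new sites are connected to that site within $Q'$. Otherwise $Q'$ was unsound, so the filled box $Q'^{(1)}\subset Q^{(2)}$ connects the new sites to an old site of $Q$.

The repair is injective and destroys no arm. It adds at most $27\ell^3k_0$ sites, each at a cost of at most $C/\zeta$. Combining this with (10) and Lemma 4, we get, for each power of two $r\le N^{1/3}$,

$$P_N\Big(A_r(\Lambda)\ge\frac{\ell^{37}V}{r^3},\ \text{at most }k_0\text{ unsound cubes}\Big)\le\exp\Big(\frac{\ell^{36}V}N-\frac{\ell^{37}V}{r^3}\Big)\le e^{-2V/N}.\tag{12}$$

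### C. Size of contour segments

Outside the events (9), (11) and (12), whose total probability is at most $e^{-V/N}$, we have $|\Omega|\ge\phi_0V$ and $A_r(\Lambda)<\ell^{37}V/r^3$ for all these $r$.

Given $n\le2(N-1)$, let $r$ be the largest power of two not exceeding $\max(1,(n/2)^{1/3})$. Then $r\le N^{1/3}$ and $n/16\le r^3\le n$. Pierce all $r$-arms with a set $\Pi$ of at most $\ell^{37}V/r^3$ sites.

A stretch of contour that avoids $\Pi$ traces a subtree containing no $r$-arm. It therefore stays within distance $r-1$ of its first site. Consequently, a segment that visits $\Pi$ exactly $j$ times has span at most $2r(j+1)$.

The rings visit each site at most six times, and their total length is at least $|\Omega|$. The average of $j$ over all $n$-step segments is thus at most $6(n+1)|\Pi|/|\Omega|\le C\ell^{37}$. It follows that

$$R(n)\le C\ell^{37}n^{1/3}\le N^\eta n^{1/3}.$$

Conversely, a segment of $n$ steps uses at least $n/2$ different bonds of a tree, and hence more than $n/2$ sites. Its span $d\ge1$ satisfies $(2d)^3\ge(d+1)^3>n/2$, so $d\ge n^{1/3}/3$. This completes the proof of the theorem. ∎

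## V. CONCLUSIONS

Double-folded rings in the dense phase are compact, with $\nu=1/3$. The exponent does not depend on stiffness, branching activity, solvent quality or fugacity. Within the LA picture this settles the question of stiffness-dependent asymptotics raised in Ref. [2].

The theorem also limits intermediate regimes. Suppose that $R(n_2)/R(n_1)=(n_2/n_1)^{\nu'}$ for some $n_1<n_2$. Then (2) gives

$$(n_2/n_1)^{|\nu'-1/3|}\le3N^\eta .$$

Neither the CD value $2/5$ nor the ultra-compact value $1/4$ can therefore persist over a range of contour lengths that grows as a power of $N$. Likewise the overlap parameter $\phi R^3/N$ is $N^{o(1)}$, whereas the CD estimate makes it grow as $N^{1/5}$.

The result has several limits. It assumes double folding, so it does not prove compactness for rings that can open and thread one another. It is stated at fixed fugacity $z>z_c$ and for finite local energies, which allows any penalty on high functionalities but not their strict exclusion. It controls the mean size, and hence the size of all but a vanishing fraction of the rings. It does not control $\langle R_g^2\rangle$, which very rare extended rings could affect. Finally, we have not replaced the factor $N^{o(1)}$ by a constant, and we have not treated the dynamics.
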